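\documentclass{amsart}
\usepackage{mathrsfs,amsmath,amsthm,amssymb}

\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{lem}[thm]{\textsc{Lemma}}
\newtheorem{cor}[thm]{\textsc{Corollary}}
\newtheorem{pro}[thm]{\textsc{Proposition}}
\theoremstyle{definition}
\newtheorem{rem}{\textsc{Remark}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\CC}{\mathscr{C}}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of Salgado's rank jump theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Salgado's theorem that, for a large class of rational elliptic surfaces over a number field, the generic rank grows by two after base change to a curve with infinitely many rational points. Independence of the new sections is read off from a derivative, and the rational points come from the graphs of the multiplication maps. The proof also covers minimal models of degree eight, where the original construction has a gap.
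\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$ and a relatively minimal elliptic surface $\pi:\EE\to B\simeq\PP^1$ over $k$, with zero section $O$ and generic fibre $E$. We call $\EE$ \emph{rational} if it is rational over $\bar k$. In that case the class $F$ of a fibre equals $-K_{\EE}$. The words \emph{reducible} and \emph{non-reduced} refer to geometric fibres. A \emph{covering} is a finite $k$-morphism $C\to B$ from a smooth, projective, geometrically integral curve.

Write $r$ for the rank of $E(k(B))$ and $r_t$ for the rank of a smooth fibre above $t\in B(k)$. By the specialization theorem of N\'eron and Silverman, $r_t\geq r$ with finitely many exceptions. Following work of Billard \cite{Bil}, Salgado \cite{Sal} obtained infinitely many fibres with $r_t\geq r+1$ or $r_t\geq r+2$ by raising the generic rank over a covering $C$ with $C(k)$ infinite. Such an argument has to answer three questions:
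\begin{itemize}
\item[1)] Which curve $C$ should one take?
\item[2)] Why are the new sections independent of the old ones?
\item[3)] Why is $C(k)$ infinite?
\end{itemize}

In \cite{Sal}, question 1) is answered by a case-by-case construction of two pencils of conics. Question 2) is answered by Kummer theory, bounds for the degrees of torsion points and N\'eron--Tate heights, and question 3) by specialization on an auxiliary elliptic surface. Loughran and Salgado \cite{LS} saw that a single conic bundle can be used twice. Their proof keeps the same answer to 2) and also calls on a unirationality theorem of Koll\'ar and Mella. Colliot-Th\'el\`ene \cite{CT} has a short argument for $r_t\geq r+1$, which does not give $r+2$ in general.

We give elementary answers to all three questions. The first statement below is \cite[Theorem 1.1]{Sal}. The second, which is the main one, contains \cite[Theorems 1.3 and 1.4]{Sal}.

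\begin{thm}\label{one}
If $\EE$ is $k$-unirational, there is a covering $C\to B$ with $C\simeq_k\PP^1$ and $\rank E(k(C))\geq r+1$.
\end{thm}

\begin{thm}\label{two}
Let $\EE$ be rational, and let $f:\EE\to X$ be a birational $k$-morphism onto a $k$-minimal surface of degree $d=K_X^2$. Assume one of the following.
\begin{itemize}
\item[i)] $X=\PP^2$, and $\EE$ has at most one non-reduced fibre.
\item[ii)] $\EE$ has no reducible fibre and $f$ contracts $O$. Moreover, either $d\in\{4,5,8\}$, or $d=6$ and every Galois orbit of points blown up by $f$ has at most four elements.
\end{itemize}
Then there is a covering $C\to B$ with $C(k)$ infinite and
\[\rank E(k(C))\geq r+2.\]
\end{thm}

\begin{cor}\label{fibres}
There are infinitely many $t\in B(k)$ with $r_t\geq r+1$ in the setting of Theorem \ref{one}, and with $r_t\geq r+2$ in the setting of Theorem \ref{two}.
\end{cor}

\begin{rem}
Case i) omits the hypotheses of \cite[Theorem 1.3]{Sal} on the zero section and on general position. For $d=8$ the pencils proposed in \cite{Sal} have no irreducible member, and $\EE$ need not have any conic bundle over $k$, so that \cite{LS} does not apply either. This is explained in the appendix.
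\end{rem}

The main idea is to work on the threefold $\EE\times_B\EE$. Its rational points are dense for a trivial reason: it contains all the pairs $(p,np)$. It is also fibred in curves of genus at most one, and density forces many of these curves to have infinitely many rational points. On a general such curve the two projections to $\EE$ are independent, since each has a critical point at which the other is immersive. The two theorems need no Kummer theory, no heights and no specialization theorem.

Several ingredients come from earlier work. Fibre products of two conics, and the control of their branch points, are taken from \cite{Sal,LS}. Lemma \ref{der} is a version of the salient ramification criterion of Bogomolov and Tschinkel \cite{BT}, which Pasten and Salgado \cite{PS} adapted to rank jumps (see also \cite{GS}). Mapping a genus one fibration to its Jacobian and discarding points of bounded order is a standard device in density questions \cite{BT,HT}. Curves of the form $h(x)=h(y)$, like those we attach to lines, are familiar from constructions of quadratic twists of rank two (compare \cite{RS}).

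Sections 2 and 3 collect the geometric and arithmetic lemmas. Theorem \ref{one} is proved in Section 4, Theorem \ref{two} in Section 5 and the corollary in Section 6.

\section{Geometric preliminaries}

Let $B^0\subset B$ be the open set over which $\pi$ is smooth, and put
\[\EE^0=\pi^{-1}(B^0),\qquad W=\EE^0\times_{B^0}\EE^0.\]
Then $W$ is a smooth, geometrically integral threefold. A property holds for a \emph{general} member of a family if it holds on a dense Zariski open set of parameters.

\subsection{Base change}

For a covering $\varphi:C\to B$, we view the elements of $E(k(C))$ as $k$-morphisms $P:C\to\EE$ with $\pi\circ P=\varphi$.

\begin{lem}\label{der}
Let $c\in C(\bar k)$ be a ramification point of $\varphi$ lying above $B^0$. Then
\[G_c=\{P\in E(k(C)) : dP_c=0\}\]
is a subgroup containing $E(k(B))$, and $E(k(C))/G_c$ is torsion free.
\end{lem}

\begin{proof}
A section $S\in E(k(B))$ becomes $S\circ\varphi$, which lies in $G_c$ because $d\varphi_c=0$. If $P,Q\in G_c$, the map $(P,Q)$ to $W$ has zero derivative at $c$. Composing with the subtraction map $W\to\EE^0$ gives $P-Q\in G_c$. Finally, $[n]:\EE^0\to\EE^0$ is \'etale for $n\neq0$, so $nP\in G_c$ implies $P\in G_c$.
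\end{proof}

\subsection{Lines and conics}

Classical projections reduce the list in Theorem \ref{two} to two cases.

\begin{lem}\label{model}
Let $\EE$ be as in Theorem \ref{two}. Then $\EE$ is $k$-unirational, has at most one non-reduced fibre, and admits over $k$ one of the following:
\begin{itemize}
\item[(L)] a birational morphism $g:\EE\to\PP^2$;
\item[(C)] a morphism $\psi:\EE\to\PP^1$ whose general fibre is a smooth conic.
\end{itemize}
\end{lem}

\begin{proof}
Only case ii) needs an argument. All fibres are then irreducible, hence reduced, as there is a section. An irreducible curve $\Gamma\subset\EE_{\bar k}$ with $\Gamma^2<0$ is not a fibre, so $F\cdot\Gamma\geq1$. The adjunction formula $\Gamma^2=2p_a(\Gamma)-2+F\cdot\Gamma$ shows that $\Gamma$ is a section with $\Gamma^2=-1$. Hence $f$ blows up $d$ distinct points, and its exceptional curves are sections. One of these points is $p=f(O)\in X(k)$.

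Suppose $d=8$. Then $X_{\bar k}$ is a Hirzebruch surface $\mathbb F_n$, with $n\leq 1$ by the above. The unique $(-1)$-curve of $\mathbb F_1$ would be contractible over $k$, so $X_{\bar k}=\PP^1\times\PP^1$. Blow up $p$ and contract the two rulings through $p$, which form a Galois stable pair. We obtain a form of $\PP^2$ with a $k$-point, that is, $\PP^2$ itself. This gives (L).

If $d=6$, the five points other than $p$ form at least two orbits, so some orbit has one or two points. Replace $X$ by its blow up in that orbit. Minimality will not be used again, so we may assume $d\in\{4,5\}$.

Let $Y$ be the blow up of $X$ at $p$, and let $S_1,\dots,S_{d-1}$ be the sections contracted by $\EE\to Y$. The pull-back of $-K_Y$ is $F+\sum S_i$. It has square $d-1>0$, and it meets every irreducible curve other than the $S_i$ positively. By the Nakai--Moishezon criterion, $Y$ is a del Pezzo surface of degree $d-1$. So $-K_Y$ embeds $Y$ as an intersection of two quadrics in $\PP^4$ if $d=5$, and as a cubic surface if $d=4$. The image of $O$ is a line $\ell\simeq_k\PP^1$ on $Y$.

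Now project from $\ell$. For $d=5$ this is a birational morphism $Y\to\PP^2$, which gives (L). For $d=4$ it is a conic bundle $Y\to\PP^1$, which gives (C). In the latter case $\ell$ meets each conic twice, and $Y\times_{\PP^1}\ell\to\ell$ is a conic bundle with a section. Its total space is $k$-rational and dominates $Y$, so $\EE$ is $k$-unirational.
\end{proof}

Let $\LL$ be the linear system of pull-backs of lines in case (L), and of fibres of $\psi$ in case (C). It has no base points. A general $M\in\LL$ is a smooth curve of genus zero, and $M\to B$ has degree $-K_{\EE}\cdot M$, which is $3$ in case (L) and $2$ in case (C).

\begin{lem}\label{branch}
If the fibre above a given $t\in B(\bar k)$ is reduced, a general $M\in\LL$ is unramified above $t$. Moreover, a general $M\in\LL$ has a branch point in $B^0$.
\end{lem}

\begin{proof}
By Bertini's theorem a general $M$ meets a given reduced curve transversally, which is the first claim. By Hurwitz's formula $M\to B$ has at least two branch points. For general $M$, none lies under a reduced singular fibre, and at most one lies under a non-reduced fibre.
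\end{proof}

\section{Arithmetic preliminaries}

\subsection{Torsion}

We use the following textbook fact \cite[IV.6.4, VII.2.1, VII.2.2]{Sil1}.

\begin{lem}\label{tors}
Let $v$ be a place of $k$ unramified above an odd prime, with residue field of order $q$. Let $\alpha,\beta\in k$ be integral at $v$, with $4\alpha^3+27\beta^2$ a unit at $v$. Then reduction modulo $v$ is injective on the $k$-rational torsion of $y^2=x^3+\alpha x+\beta$. In particular this torsion is killed by $(2q+1)!$.
\end{lem}

\subsection{Rational points on the fibre square}\label{square}

Suppose that $\EE$ is $k$-unirational. By generic smoothness there is an \'etale $k$-morphism $u:V\to\EE^0$, with $V\subset\mathbb A^2$ open and dense. For $n\geq1$ define
\[w_n:V\to W,\qquad w_n(z)=(u(z),[n]u(z)),\]
and put $\Lambda=\bigcup_n w_n(V(k))\subset W(k)$.

\begin{lem}\label{dense}
Let $v$ be a finite place of $k$, and let $\Omega\subset W(k_v)$ be a $v$-adically open set that meets $\Lambda$. Then $\Omega\cap\Lambda$ is Zariski dense in $W$. In particular, so is $\Lambda$.
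\end{lem}

\begin{proof}
Say $w_m(z_0)\in\Omega$, and put $p=u(z_0)$. The $k_v$-points of the fibre through $p$ form a compact group, so every neighbourhood of its origin contains $jp$ for infinitely many $j\geq 1$. Hence $w_n(z_0)=(p,np)$ lies in $\Omega$ for infinitely many $n$.

For each such $n$, the set $w_n^{-1}(\Omega)$ is open and non-empty in $k_v^2$, so its $k$-points are Zariski dense in $V$. The Zariski closure of $\Omega\cap\Lambda$ therefore contains the graph of $[n]$. These graphs are infinitely many distinct irreducible surfaces in the irreducible threefold $W$.
\end{proof}

\section{Proof of Theorem \ref{one}}

Take $u:V\to\EE^0$ as in Subsection \ref{square}. The map $\pi\circ u$ is smooth. Choose affine coordinates $x,y$ over $k$ such that the origin lies in $V$ and the fibre of $\pi\circ u$ through it is tangent there to the $x$-axis. Being smooth, this fibre contains at most one of the curves $s\mapsto(s,0)$ and $s\mapsto(s,s^2)$. Let $\gamma$ be one that it does not contain.

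Extend $u\circ\gamma$ to a morphism $P:C=\PP^1\to\EE$. Then $\varphi=\pi\circ P$ is a covering, with $\varphi(0)\in B^0$ and $d\varphi_0=0$, whereas $dP_0\neq0$. By Lemma \ref{der}, no non-zero multiple of $P$ lies in $E(k(B))$. \qed

\section{Proof of Theorem \ref{two}}

\subsection{Construction of the curves}

Let $M,M'\in\LL$ be general members in case (C), and let $M=M'$ be a general member in case (L). Put
\[
Z=\begin{cases}
M\times_BM' & \text{in case (C)},\\
M\times_BM-(\text{diagonal}) & \text{in case (L)}.
\end{cases}
\]
In both cases $Z$ is a divisor of bidegree $(2,2)$ on $M\times M'$, which is geometrically $\PP^1\times\PP^1$. So $Z$ has arithmetic genus one, and its projections $P:Z\to M$ and $Q:Z\to M'$ are finite of degree two. Write $\varphi=\pi\circ P=\pi\circ Q$.

Up to finitely many points, these curves are the general fibres of a dominant rational map $\Phi:W\dashrightarrow T$ to a surface, defined over $k$. In case (C), $T=\PP^1\times\PP^1$ and $\Phi(p,p')=(\psi(p),\psi(p'))$. In case (L), $T$ is the dual plane and $\Phi(p,p')$ is the line through $g(p)$ and $g(p')$.

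\subsection{Irreducibility and independence}

\begin{pro}\label{geom}
A general $Z$ is geometrically integral, and its normalization $C$ has genus at most one. If moreover $Z$ comes from a point of $T(k)$, then $P$ and $Q$ are linearly independent in $E(k(C))/E(k(B))$.
\end{pro}

\begin{proof}
We first find a point $c=(a,b)\in Z(\bar k)$ above $B^0$ such that
\begin{equation}\label{star}
M\to B\text{ is ramified at }a,\qquad M'\to B\text{ is unramified at }b.
\end{equation}
By Lemma \ref{branch}, a general $M$ has a branch point $t\in B^0$.

In case (C), the same lemma shows that all but finitely many $M'$ are unramified above $t$. So the constructible set of pairs $(M,M')$ that admit such a point $c$ is dense in $T$, and contains a dense open set.

In case (L), the smooth fibres map to smooth plane cubics, each with nine inflectional tangents. These lines form a family of dimension at most one, so a general line is not among them. The fibre above $t$ thus cuts out a divisor $2a+b$ on $M$ with $a\neq b$, as required.

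Since $M'\to B$ is \'etale at $b$, the projection $P$ is \'etale at $c$. In particular $Z$ is smooth at $c$. Differentiating $\varphi=\pi|_M\circ P=\pi|_{M'}\circ Q$ and using \eqref{star}, we get
\[dP_c\neq0,\qquad d\varphi_c=0,\qquad dQ_c=0.\]
The component of $Z_{\bar k}$ through $c$ is ramified over $M'$, so it has degree at least two over $M'$ and is the whole divisor. Thus $Z$ is geometrically integral, and $C$ has genus at most $p_a(Z)=1$.

Suppose $mP+nQ\in E(k(B))$. As $Q\in G_c$ and $P\notin G_c$, Lemma \ref{der} gives $m=0$. Exchanging the two factors gives $n=0$.
\end{proof}

\subsection{Rational points on the new base}

\begin{pro}\label{arith}
Every dense open subset $T_0\subset T$ contains a $k$-point whose curve $C$ has infinitely many $k$-points.
\end{pro}

\begin{proof}
After shrinking $T_0$, the curves $C$ are the fibres $C_\tau$ of a smooth projective family $\CC\to T_0$, and a dense open set $U\subset W$ is identified over $T_0$ with an open subset of $\CC$. If the fibres have genus zero, take $w\in U(k)$, which exists by Lemma \ref{dense}. The fibre through $w$ is then isomorphic to $\PP^1$.

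Suppose the fibres have genus one. On the generic fibre choose a divisor $D$ of degree $e>0$ defined over $k(T)$. Then $w\mapsto[ew-D]$ is a finite map from this curve to its Jacobian. Shrinking $T_0$ and $U$ again, we extend it to a finite $T_0$-morphism $\delta:\CC\to J$, where $J$ is a family of elliptic curves
\[J_\tau:\ y^2=x^3+\alpha(\tau)x+\beta(\tau)\]
with $\alpha,\beta$ regular on $T_0$.

By Lemma \ref{dense} there is a point $w_0\in U\cap\Lambda$. Choose a place $v$ at which $J_{\Phi(w_0)}$ satisfies the hypotheses of Lemma \ref{tors}; all but finitely many places will do. The conditions on $\alpha$ and $\beta$ are $v$-adically open, so they hold at $\Phi(w)$ for all $w$ in an open neighbourhood $\Omega\subset U(k_v)$ of $w_0$. Thus a single integer $N\geq 1$ kills the torsion of $J_{\Phi(w)}(k)$ for all $w\in\Omega\cap\Lambda$.

The equation $N\delta(w)=0$ defines a proper closed subset of $U$. By Lemma \ref{dense}, some $w\in\Omega\cap\Lambda$ lies outside it. Put $\tau=\Phi(w)$. Then $\delta(w)$ has infinite order in $J_\tau(k)$. The curve $C_\tau$, with origin $w$, is $k$-isogenous to $J_\tau$, so $C_\tau(k)$ is infinite.
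\end{proof}

\subsection{End of the proof}

Apply Proposition \ref{arith} to a dense open set $T_0$ on which Proposition \ref{geom} holds. The resulting covering $C\to B$ has infinitely many $k$-points, and $P$ and $Q$ raise the rank by two. \qed

\section{Consequences for the fibres}

We now use Silverman's specialization theorem \cite[Theorem III.11.4]{Sil2}. It states that if an elliptic surface over a curve $C/k$ does not become birational to a product over $\bar k$, then specialization of its sections is injective at all but finitely many points of $C(k)$. The conclusion also holds for a product when $C\simeq\PP^1$, since all sections are then constant.

\begin{proof}[Proof of Corollary \ref{fibres}]
The first assertion follows at once from Theorem \ref{one}. For the second, it suffices to choose $C$ in Theorem \ref{two} so that $E$ has bad reduction at some point of $C$.

The Euler numbers of the singular fibres of $\EE$ add up to $12$. A non-reduced fibre with $m$ components has Euler number $m+1$, and $m\leq9$ because $\EE_{\bar k}$ has Picard number $10$. So there is a reduced singular fibre. By Lemma \ref{branch} we may shrink $T_0$ so that $M$ and $M'$, and hence $C$, are unramified above it. The bad reduction then persists on $C$.
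\end{proof}

\begin{rem}
For these surfaces one also recovers the conclusion of \cite[Theorem 1.1]{LS}, that $\{t:r_t\geq r+2\}$ is not thin. Given finitely many coverings $Y_i\to B$ of degree at least two, choose $C$ to be unramified also above those of their branch points that lie under reduced fibres. Then $C$ and $Y_i$ share at most one branch point. A non-trivial covering of $\PP^1$ has at least two, so the normalization of $C\times_BY_i$ is geometrically irreducible and ramified over $C$. By Hilbert's irreducibility theorem if $C$ has genus zero, and Faltings' theorem if it has genus one, infinitely many points of $C(k)$ lift to none of these curves.
\end{rem}

\section*{Appendix}

We explain why conics do not suffice when $d=8$. Nothing above depends on this.

Let $H$ be the class of bidegree $(1,1)$ on $X_{\bar k}=\PP^1\times\PP^1$, and let $\Sigma$ be the sum of the seven exceptional curves other than $O$. Then $F=2H-O-\Sigma$. The class $D$ of a conic satisfies $D^2=0$ and $D\cdot F=2$.

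If such a class has the form $D=F+2R$, then $R\cdot F=1$ and $R^2=-1$. By Riemann--Roch $R$ is effective, and $D\cdot R=-1$. So $D$ is not nef and is not the class of an irreducible curve. The two pencils in \cite[\S5.1, case b)]{Sal} have classes $16H-13O-7\Sigma$ and $44H-13O-23\Sigma$, and both are of this form.

Suppose further that the two rulings are conjugate and that the seven points form one orbit. A conic bundle over $k$ would have class $D=aH-bO-c\Sigma$, with
\[4a-b-7c=2,\qquad 2a^2=b^2+7c^2.\]
The first equation gives $b\equiv c\pmod 2$. If both are even, it shows that exactly one of $b/2$ and $c/2$ is odd. Then $a^2\equiv2\pmod4$, which is impossible. If both are odd, then $a$ is even and $D$ has the excluded form $F+2R$. So $\EE$ has no conic bundle over $k$.

\end{document}
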